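\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\PR}{P_{\mathcal R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KeV}{\,\mathrm{keV}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{How light can the ALP inflaton be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
An axion-like particle (ALP) with an upside-down symmetric potential can be both the inflaton and dark matter. Its mass and decay constant are then expected to obey $f_\phi\sim10^3\sqrt{m_\phi M_p}$, a relation that has rested on an order-of-magnitude estimate and on scans of part of the parameter space. We solve the two-cosine model in the slow-roll approximation for $f_\phi\ll M_p$, and show that the coefficient is fixed by the scalar amplitude, the spectral index, its running and the e-folding number through one elementary equation. We prove that the mass has a single minimum as a function of the running. For inflation near the top of the minimal potential, with $32$ e-folds and $n_s=0.969$, this gives the optimal bound $f_\phi\leq1.3\times10^3\sqrt{m_\phi M_p}$. We extend the solution to the entire parameter space of that potential, derive lower bounds on the electron coupling and X-ray line of keV ALP dark matter, and show that a third cosine term can remove the bound altogether.
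}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:introduction}

In 2020 the XENON1T experiment reported an excess of electron recoils~\cite{XENON1T}. One interpretation was the absorption of anomaly-free axion-like particle (ALP) dark matter (DM)~\cite{NTY,TYY1}, with
\begin{equation}
\label{xenon}
m_\phi\simeq2.3\KeV,\qquad g_{\phi e}\sqrt r\simeq3\times10^{-14}.
\end{equation}
Here $g_{\phi e}=q_em_e/f_\phi$ is the coupling to electrons, $q_e$ is the Peccei-Quinn charge of the electron, and $r$ is the fraction of DM in ALPs. Takahashi, Yamada and Yin~\cite{TYY2} observed that these values are compatible with the consistency relation of ALP inflation,
\begin{equation}
\label{oldrel}
f_\phi\sim10^3\sqrt{m_\phi M_p},
\end{equation}
where $M_p=2.435\times10^{18}\GeV$. XENONnT has since excluded the peak at about $4\sigma$~\cite{XENONnT}. The relation does not depend on the excess, however. It is what allows a search for ALP DM to test whether the ALP drove inflation, and to interpret a null result one needs to know how large $f_\phi$ can be at a given mass.

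The relation arises in multi-natural inflation~\cite{CT,CHT}, where two cosine terms combine into a flat hilltop. If the ratio $n$ of their periods is an odd integer, the potential is upside-down symmetric and the inflaton is also light in the vacuum. This is the basis of the ALP miracle scenario of Daido, Takahashi and Yin~\cite{DTY1,DTY2}. Equation~\eqref{oldrel} follows from the estimate $m_\phi\sim H$, with $H$ the Hubble parameter during inflation. To our knowledge its most precise form is the fit of Ref.~\cite{TYY2} to the scan of Ref.~\cite{TY},
\begin{equation}
\label{oldfit}
f_\phi\simeq(2\,\text{--}\,4)\times10^9\GeV\left(\frac n3\right)^{1/2}\left(\frac{m_\phi}{2\KeV}\right)^{1/2}.
\end{equation}
That scan covers a small neighborhood of the quartic hilltop. As noted in Ref.~\cite{DTY2}, the viable region continues beyond it toward inflection-point inflation, where $m_\phi\sim H$ fails. Equation~\eqref{oldfit} is therefore not a bound, and it does not tell us which observable selects a point in the band.

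Some limits of the problem are understood analytically. A linear term raises the spectral index of a quartic hilltop~\cite{Takahashi}. Inflation at a cubic inflection point is solvable~\cite{BDL,BDKM,DX}, and for axions it gives $m_\phi\propto f_\phi^2/M_p$ with a coefficient estimated in Ref.~\cite{KOOOS}. The two limits are a cusp and a fold in the language of catastrophe theory~\cite{DDS}, which was recently applied to the axiverse~\cite{GJKN}. The two-cosine model has also been compared with current data by a numerical scan for $f_\phi\geq0.1M_p$~\cite{ChaiT}.

In this paper we solve the model throughout the region that connects these limits. We find
\begin{equation}
\label{main}
m_\phi=\frac{12\pi\sqrt{\PR}}{nN^2}\,\mu\,\frac{f_\phi^2}{M_p},
\end{equation}
where $\PR$ is the amplitude of the curvature perturbation and $N$ is the slow-roll e-folding number. The coefficient $\mu$ depends only on $N(1-n_s)$ and $N^2\alpha_s$, where $n_s$ is the spectral index and $\alpha_s$ is its running. We prove that $\mu$ has exactly one stationary point as a function of $\alpha_s$, a positive minimum. This gives an optimal upper bound on $f_\phi$ that needs no information on the running, and an optimal lower bound once the running is bounded from above.

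In the next section we derive Eq.~\eqref{main} and the bounds, and treat the whole parameter space for $n=3$. In Sec.~\ref{sec:DM} we apply the results to keV ALP DM. In Sec.~\ref{sec:discussion} we ask how far they extend to other potentials, and we conclude in Sec.~\ref{sec:conclusion}. Two appendices contain the proof that the minimum is unique and the leading corrections to slow roll.

\section{ALP inflation and the consistency relation}
\label{sec:inflation}

\subsection{ALP inflation}
\label{sec:setup}

We consider a canonically normalized ALP with the potential~\cite{CT}
\begin{equation}
\label{V}
V(\phi)=\Lambda^4\left[\cos\left(\frac{\phi}{f_\phi}+\theta\right)-\frac{\kappa}{n^2}\cos\frac{n\phi}{f_\phi}\right]+\text{const.},
\end{equation}
where $n\geq3$ is odd and the vacuum energy is zero. Since $V(\phi+\pi f_\phi)=-V(\phi)+\text{const.}$, the vacuum mass is given by the curvature at the maximum, $m_\phi^2=-V''(\phi_{\rm max})$. We let the field roll toward larger $\phi$. In this section we work at leading order in slow roll and drop terms that vanish as $f_\phi/M_p\to0$. For a keV ALP this ratio is about $10^{-9}$.

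In this limit $H$ is constant during inflation. The distance that the field moves in one e-fold is
\begin{equation}
u(\phi)\equiv-\frac{V'(\phi)}{3H^2},
\end{equation}
so that $\dd/\dd\ln k=u\,\dd/\dd\phi$. The spectrum and its scale dependence are
\begin{equation}
\label{obs}
\PR=\frac{H^2}{4\pi^2u^2},\qquad 1-n_s=2u',\qquad \alpha_s=-2uu'',\qquad \beta_s=-2u(u'u''+uu'''),
\end{equation}
with $\beta_s\equiv\dd\alpha_s/\dd\ln k$. We evaluate them at the field value $\phi_*$ that corresponds to $k_*=0.05\,{\rm Mpc}^{-1}$, where $\PR=2.1\times10^{-9}$~\cite{Planck}.

We define $N\equiv\int_{\phi_*}\dd\phi/u$, with the integral carried into the steep part of the potential, where it converges. The actual e-folding number $N_*$ exceeds $N$ by about one (see Appendix~\ref{app:efold}). In terms of
\begin{equation}
y\equiv\frac{\phi-\phi_*}{Nu_*},\qquad p(y)\equiv\frac{u}{u_*},
\end{equation}
the definition of $N$ becomes
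\begin{equation}
\label{I}
I\equiv\int_0^\infty\frac{\dd y}{p(y)}=1.
\end{equation}

Let us first take $|\theta|\ll1$ and $|\kappa-1|\ll1$, so that inflation occurs near the top. This is a far larger region than the one behind Eq.~\eqref{oldfit}, which is $|\theta|\lesssim(f_\phi/M_p)^3$ and $|\kappa-1|\lesssim(f_\phi/M_p)^2$. Near the origin,
\begin{equation}
\label{Vexp}
V\simeq V_0-\theta\Lambda^4\frac{\phi}{f_\phi}+\frac{\kappa-1}{2}\Lambda^4\frac{\phi^2}{f_\phi^2}-\lambda\phi^4,
\end{equation}
where a negligible shift of $\phi$ has removed the cubic term, and
\begin{equation}
\label{V0}
\lambda=\frac{n^2-1}{24}\frac{\Lambda^4}{f_\phi^4},\qquad V_0=2\,\frac{n^2-1}{n^2}\Lambda^4=\frac{48\lambda f_\phi^4}{n^2}.
\end{equation}
The exact $V'$ has three complex zeros near the origin, and it equals a cubic polynomial times a factor that tends to unity there. Hence $p$ is a cubic even when the terms in Eq.~\eqref{Vexp} nearly cancel:
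\begin{equation}
\label{p}
p(y)=1+sy+Ay^2+By^3.
\end{equation}
Using Eq.~\eqref{obs} and $u'''=8\lambda/H^2$, we identify
\begin{equation}
\label{sAB}
s=\frac{N(1-n_s)}{2},\qquad A=-\frac{N^2\alpha_s}{4},\qquad B=\frac{N^3\lambda}{3\pi^2\PR},\qquad \beta_s=-\frac{4sA+12B}{N^3}.
\end{equation}

The pure quartic hilltop has $p=(1+y/2)^3$ and $s=3/2$. We assume
\begin{equation}
0\leq s<3/2,\qquad\text{that is,}\qquad 1-3/N<n_s\leq1.
\end{equation}
Current CMB data give $n_s=0.9682\pm0.0032$, or $0.9728\pm0.0029$ when baryon acoustic oscillation data are added~\cite{Balkenhol}. We will see that $N\simeq32$ for a keV ALP, so that $s\simeq1/2$.

\subsection{Solution of the model}
\label{sec:solution}

Since $p(0)=1$ and $B>0$, the cubic has a zero at $y=-1/x$ for some $x>0$. We write
\begin{equation}
\label{factor}
p=(1+xy)\,Q(y),\qquad Q=1+2Xy+Ry^2,\qquad X\equiv\frac{s-x}{2},
\end{equation}
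so that
\begin{equation}
\label{AB}
A=R+x(s-x),\qquad B=xR.
\end{equation}

The factor $Q$ has no real zero. A positive zero would stop the inflaton. If both zeros were negative, we would have $p=\prod_{i=1}^3(1+x_iy)$ with $x_i>0$ and $\sum_ix_i=s$. The inequality of arithmetic and geometric means would then give
\begin{equation}
\label{AMGM}
p\leq\left(1+\frac{sy}{3}\right)^3,\qquad I\geq\frac{3}{2s}>1,
\end{equation}
in conflict with Eq.~\eqref{I}. Thus $R>X^2$, and $y=-1/x$ is the only extremum near the top. It is the maximum $\phi_{\rm max}$. We also have
\begin{equation}
\label{S}
S\equiv x^2Q(-1/x)=R-sx+2x^2>0.
\end{equation}

The integral $I$ is elementary. From the decomposition
\begin{equation}
\frac Sp=\frac{x^2}{1+xy}-\frac x2\frac{Q'}{Q}+\frac{R-xX}{Q},
\end{equation}
the condition $I=1$ becomes
\begin{equation}
\label{closed}
\frac{R-xX}{\sqrt{R-X^2}}\arccos\frac{X}{\sqrt R}+x\ln\frac{x}{\sqrt R}=S.
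\end{equation}
At fixed $x\geq0$, the integral $I$ decreases strictly with $R$ and tends to zero as $R\to\infty$. At $R=X^2$ it either diverges or obeys Eq.~\eqref{AMGM}. Hence Eq.~\eqref{closed} has exactly one solution $R(x)>X^2$, which is continuous for $x\geq0$ and smooth for $x>0$. At $x=0$ we recover the known inflection-point solution~\cite{BDL,BDKM},
\begin{equation}
\label{A0}
R(0)=A_0\equiv\psi^2+\frac{s^2}{4},\qquad 2\psi\cot\psi=s,\qquad 0<\psi\leq\frac\pi2.
\end{equation}

Next we show that the running determines $x$. Let
\begin{equation}
J_l\equiv\int_0^\infty\frac{y^l\,\dd y}{p^2},\qquad j\equiv\frac{J_3}{J_2}>0.
\end{equation}
Varying Eq.~\eqref{I} at fixed $s$ gives $J_2\,\dd A+J_3\,\dd B=0$. With Eq.~\eqref{AB}, this implies
\begin{equation}
\label{derivs}
\frac{\dd R}{\dd x}=\frac{2x-s-jR}{1+jx},\qquad
\frac{\dd A}{\dd x}=-\frac{jS}{1+jx}<0,\qquad
\frac{\dd B}{\dd x}=\frac{S}{1+jx}>0.
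\end{equation}
As $x\to\infty$ we have $B>xX^2\to\infty$. If $A$ stayed bounded, $I$ would tend to zero, so $A\to-\infty$. Therefore every running with
\begin{equation}
\label{alpha0}
\alpha_s>\alpha_0\equiv-\frac{4A_0}{N^2}
\end{equation}
occurs for exactly one $x>0$. This includes positive running, for which the pivot scale leaves the horizon before the field passes the origin.

We can now compute the mass. Equations~\eqref{V0} and \eqref{sAB}, with $V_0=3H^2M_p^2$, give
\begin{equation}
\label{H}
H^2=\frac{48\pi^2\PR\,xR}{n^2N^3}\frac{f_\phi^4}{M_p^2}.
\end{equation}
The upside-down symmetry gives
\begin{equation}
\label{mH}
m_\phi^2=3H^2u'(\phi_{\rm max})=\frac{3H^2}{N}p'(-1/x)=\frac{3H^2S}{Nx}.
\end{equation}
The explicit factor of $x$ cancels between them, and we obtain
\begin{equation}
\label{mu}
m_\phi=\frac{12\pi\sqrt{\PR}}{nN^2}\,\mu\,\frac{f_\phi^2}{M_p},\qquad \mu=\sqrt{RS}.
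\end{equation}
To evaluate $\mu$ for given $n_s$ and $\alpha_s$, one inserts $R=A-x(s-x)$ into Eq.~\eqref{closed} and solves for $x$.

The cancellation shows why the relation holds more widely than the estimate $m_\phi\sim H$. As $x\to0$, the ratio $m_\phi/H$ diverges and $\lambda$ vanishes, while $\mu$ tends to the finite value $A_0$.

The same data fix the potential and $\beta_s$. Equation~\eqref{sAB} gives $\beta_s$ and $\lambda$, and hence $\Lambda$. Matching $p$ and $p'$ to Eq.~\eqref{Vexp} at the origin, $y=-A/3B$, we find
\begin{align}
\label{kappa}
\kappa-1&=\frac{2(n^2-1)}{n^2N}\left(\frac{A^2}{3B}-s\right)\frac{f_\phi^2}{M_p^2},\\
\label{theta}
\theta&=\frac{4(n^2-1)\sqrt{3B}}{n^3N^{3/2}}\left(1-\frac{sA}{3B}+\frac{2A^3}{27B^2}\right)\frac{f_\phi^3}{M_p^3}.
\end{align}
Every $x>0$ is thus realized by a potential of the form \eqref{V}.

\subsection{Optimal bounds on the decay constant}
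\label{sec:bounds}

We prove in Appendix~\ref{app:unique} that, for every $0\leq s<3/2$, the function $\mu(x)$ decreases from $A_0$ to a single minimum $\mu_{\rm min}(s)>0$ and then increases without bound. By Eq.~\eqref{derivs}, it behaves in the same way as a function of $\alpha_s$. If the running is known to be at most $\alpha_1$, it follows that
\begin{equation}
\label{mubounds}
\mu_{\rm min}(s)\leq\mu\leq\max\{A_0,\ \mu(\alpha_1)\}.
\end{equation}
The upper bound is optimal. The lower bound does not involve $\alpha_1$, and it is attained whenever the running at the minimum is allowed. In terms of the decay constant it reads
\begin{equation}
\label{fbound}
f_\phi\leq N\left(\frac{n}{12\pi\sqrt{\PR}\,\mu_{\rm min}(s)}\right)^{1/2}\sqrt{m_\phi M_p}.
\end{equation}
Raising $s$ at fixed $x$ and $R$ raises $p$. It therefore lowers the solution $R(x)$, and also $S$. Thus $\mu_{\rm min}$ decreases with $s$, and Eq.~\eqref{fbound} evaluated at one value of $n_s$ also holds at larger values.

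\begin{table}[t]
\centering
\begin{tabular}{cccc|ccccc}
\hline
$x$ & $R$ & $A$ & $\mu$ & $10^3\alpha_s$ & $10^4\beta_s$ & $m_\phi/H$ & $f_\phi/\sqrt{m_\phi M_p}$ & $f_\phi/10^9\GeV$\\
\hline
$\to0$ & 2.004 & 2.004 & 2.004 & $-7.8$ & $-1.2$ & $\to\infty$ & 942 & 2.23\\
0.480 & 0.956 & 0.966 & 1.061 & $-3.8$ & $-2.3$ & 0.48 & 1295 & 3.06\\
1.244 & 0.926 & 0 & 1.774 & 0 & $-4.2$ & 0.51 & 1001 & 2.37\\
2.127 & 1.461 & $-2$ & 3.715 & $7.8$ & $-10$ & 0.65 & 692 & 1.64\\
2.724 & 2.059 & $-4$ & 5.656 & $15.6$ & $-18$ & 0.73 & 561 & 1.33\\
\hline
\end{tabular}
\caption{Solutions of Eq.~\eqref{closed} for $s=1/2$. The second row is the minimum of $\mu$. The columns on the right are for $n=3$ and $N=32$, so that $n_s=0.969$, and the last one is for $m_\phi=2.3\KeV$.}
\label{tab:1}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{cc|cccc}
\hline
$s$ & $n_s$ for $N=32$ & $A_0$ & $\mu_{\rm min}$ & $\mu(A=0)$ & $\mu(A=-4)$\\
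\hline
0.4 & 0.9750 & 2.091 & 1.173 & 1.907 & 5.82\\
0.5 & 0.9688 & 2.004 & 1.061 & 1.774 & 5.66\\
0.6 & 0.9625 & 1.919 & 0.952 & 1.650 & 5.50\\
\hline
\end{tabular}
\caption{Dependence on the spectral index, from Eqs.~\eqref{closed} and \eqref{A0}. In all three cases the minimum lies between $x=0.46$ and $0.49$.}
\label{tab:2}
\end{table}

Tables~\ref{tab:1} and \ref{tab:2} list some solutions, each of which can be checked by substitution into Eq.~\eqref{closed}. The ACT collaboration finds $\alpha_s=0.0062\pm0.0052$ from a combination of data sets~\cite{ACT}, and the last row of Table~\ref{tab:1} is near the upper end of the $2\sigma$ range. For $N=32$, $s=1/2$ and $\alpha_s\leq0.0156$ we arrive at
\begin{equation}
\label{window}
0.56\times10^3\leq\left(\frac3n\right)^{1/2}\frac{f_\phi}{\sqrt{m_\phi M_p}}\leq1.30\times10^3.
\end{equation}
The width of this interval comes entirely from the running. The coefficient is $1.00\times10^3$ for $\alpha_s=0$, and any value below $0.94\times10^3$ requires $\alpha_s>0$.

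We can compare Eq.~\eqref{fbound} with the scan of Ref.~\cite{DTY2}. That work took $n=3$, $f_\phi=10^7\GeV$, $\PR=2.2\times10^{-9}$ and $n_s\geq0.956$. Equations~\eqref{Nstar} and \eqref{NN} below give $N\simeq27.5$ for this case, and so $s\lesssim0.6$. Our bound is then $m_\phi\geq0.030\,$eV, in agreement with the lower edge of $0.03\,$eV found there.

\subsection{The entire parameter space for $n=3$}
\label{sec:n3}

We now allow arbitrary $\theta$ and $\kappa$ in the minimal model, $n=3$. Let $z\equiv(\phi-\phi_*)/f_\phi$ and $\zeta\equiv Nu_*/f_\phi$. A combination of first and third harmonics is a homogeneous cubic in $\cos z$ and $\sin z$. Without approximation we can therefore write
\begin{equation}
\label{exactu}
u=u_*\cos^3z\;p\!\left(\frac{\tan z}{\zeta}\right),
\end{equation}
where $p$ is a polynomial of degree at most three. Since $V(\phi_*)=3H^2M_p^2$ and the vacuum energy vanishes,
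\begin{equation}
\label{drop}
\int_{\phi_*}^{\phi_{\rm min}}u\,\dd\phi=M_p^2.
\end{equation}
Thus $u$ must grow to at least order $M_p^2/f_\phi$, whereas slow roll requires $u_*\ll M_p$. The function $u$ is fixed by its first four Taylor coefficients at $\phi_*$, so at given $n_s$, $\alpha_s$ and $\beta_s$ this growth requires $\zeta\to0$ as $f_\phi/M_p\to0$. During inflation $\tan z/\zeta$ then reduces to $y$, and $p$ is again given by Eq.~\eqref{p}. A negative limiting value of $B$ would trap the field. The analysis of Sec.~\ref{sec:solution} therefore applies, now including the endpoint $x=0$.

Defining $\chi\in(0,\pi)$ by $\cot\chi=x/\zeta$, we can factorize Eq.~\eqref{exactu} as
\begin{equation}
\label{ufac}
u=u_*\frac{\sin(z+\chi)}{\sin\chi}\left(\cos^2z+\frac{2X}{\zeta}\sin z\cos z+\frac{R}{\zeta^2}\sin^2z\right).
\end{equation}
The last factor is positive. The potential thus has one maximum per period, at $z=-\chi$, and one minimum, at $z=\pi-\chi$. Differentiating at the maximum gives
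\begin{equation}
\label{m3}
m_\phi^2=\frac{3H^2S\sin\chi}{N\zeta}.
\end{equation}
The term proportional to $R$ dominates the integral in Eq.~\eqref{drop}. Using
\begin{equation}
\int_0^{\pi-\chi}\sin(z+\chi)\sin^2z\,\dd z=\frac43\cos^4\frac\chi2,
\end{equation}
we obtain
\begin{equation}
\label{M3}
M_p^2=\frac{4Rf_\phi^2}{3N\zeta\sin\chi}\cos^4\frac\chi2.
\end{equation}
We multiply Eqs.~\eqref{m3} and \eqref{M3} and insert $H=2\pi\sqrt{\PR}\,\zeta f_\phi/N$. The result is
\begin{equation}
\label{global}
m_\phi=\frac{4\pi\sqrt{\PR}}{N^2}\,\mu\cos^2\frac\chi2\;\frac{f_\phi^2}{M_p}.
\end{equation}

There are two cases. If $\alpha_s>\alpha_0$, then $x>0$ and $\chi\to0$. Equation~\eqref{mu} then holds without any prior restriction on $\theta$ and $\kappa$.

If instead $\chi$ stays nonzero, then $x\to0$, $\alpha_s=\alpha_0$ and $\mu=A_0$. Inflation occurs at an inflection point a distance $\chi f_\phi$ from the maximum. Integrating Eq.~\eqref{ufac} from $-\chi$ to $0$ as well, we find that its height is
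\begin{equation}
\frac{V(\phi_*)}{V(\phi_{\rm max})}=\frac{1}{1+\tan^4(\chi/2)}.
\end{equation}
The bound \eqref{fbound} holds on this branch if and only if $\cos^2(\chi/2)\geq\mu_{\rm min}/A_0$. For $s=1/2$, the only way to violate it is thus to inflate at an inflection point below $56\%$ of the full height of the potential. This exception can be tested, because it predicts $\alpha_s=\alpha_0$. For $N=32$ that is $-0.0078$, which lies $2.7$ standard deviations below the ACT value.

\section{Implications for keV ALP dark matter}
\label{sec:DM}

To fix $N$ we adopt the thermal history of Ref.~\cite{TYY2}. There the ALP couples to heavy fermions, reheating is almost instantaneous, and the ALP thermalizes. A later release of entropy dilutes it by a factor $\Delta<1$. Entropy conservation in the intervening epochs gives (see Eq.~(8) of Ref.~\cite{DTY2} for $\Delta=1$)
\begin{equation}
\label{Nstar}
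N_*=61.1+\ln\frac{V_0^{1/4}}{M_p}+\frac13\ln\Delta,
\end{equation}
where $V_0=(xN/S)\,m_\phi^2M_p^2$ by Eq.~\eqref{mH}. Appendix~\ref{app:efold} relates $N_*$ to $N$:
\begin{equation}
\label{NN}
N_*\simeq N+\frac12\ln N-\frac16\ln B-c_0,\qquad 0.69\leq c_0\leq0.90.
\end{equation}

A real scalar that decouples at $g_{*s}=106.75$ has a number-to-entropy ratio of $0.278/g_{*s}$, and hence\footnote{Ref.~\cite{TYY2} uses the coefficient $2.1$. Adopting it would lower $N$ by $0.13$.}
\begin{equation}
\Omega_\phi h^2\simeq1.43\,\Delta\,\frac{m_\phi}{2\KeV}.
\end{equation}
Setting this equal to $0.12\,r$ and taking $c_0=0.8$, we find
\begin{equation}
N+\frac14\ln N\simeq33.4+\frac14\ln\frac xS+\frac16\ln B+\frac16\ln\frac{m_\phi}{2.3\KeV}+\frac13\ln r.
\end{equation}
For $m_\phi=2.3\KeV$ and $r=1$, the last four rows of Table~\ref{tab:1} all give $N$ between $32.1$ and $32.4$, which justifies our reference value. The corresponding reheating temperature is
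\begin{equation}
T_R\simeq0.41\left(\frac{xN}{S}\right)^{1/4}\sqrt{m_\phi M_p}\simeq(1.5\,\text{--}\,1.8)\times10^6\GeV.
\end{equation}
Structure formation favors $r\lesssim0.1$ at this mass~\cite{TYY2}, which lowers $N$ by about one. Taking $x\ll1$ also lowers $N$. Both effects strengthen Eq.~\eqref{fbound}.

For inflation near the top and any $s\leq0.6$, which means $n_s\geq0.9625$ at $N=32$, Eq.~\eqref{fbound} becomes
\begin{equation}
\label{fkeV}
f_\phi\leq3.24\times10^9\GeV\left(\frac N{32}\right)\left(\frac n3\right)^{1/2}\left(\frac{m_\phi}{2.3\KeV}\right)^{1/2}.
\end{equation}
The electron coupling is therefore bounded from below,
\begin{equation}
\label{gfloor}
|g_{\phi e}|\geq1.58\times10^{-13}\,|q_e|\left(\frac{32}N\right)\left(\frac3n\right)^{1/2}\left(\frac{2.3\KeV}{m_\phi}\right)^{1/2}.
\end{equation}
This turns any direct-detection limit into a limit on $|q_e|\sqrt r$. For example, XENONnT excludes a signal as strong as Eq.~\eqref{xenon}. At $m_\phi=2.3\KeV$, with $n=3$ and $N=32$, this alone requires $|q_e|\sqrt r<0.19$ for any value of the running. Allowing $|q_e|\sqrt r=1$ would take $n\gtrsim80$.

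The X-ray line is bounded in the same way. For an anomaly-free ALP the electron loop gives the photon coupling $g_{\phi\gamma}=\alpha q_em_\phi^2/(12\pi f_\phi m_e^2)$~\cite{NTY,TYY1}, where $\alpha$ is the fine-structure constant, and the decay rate is $g_{\phi\gamma}^2m_\phi^3/64\pi$. When this contribution dominates, Eq.~\eqref{fkeV} implies
\begin{equation}
\tau_\phi\leq7.4\times10^{30}\,{\rm s}\;\frac{1}{q_e^2}\left(\frac N{32}\right)^2\left(\frac n3\right)\left(\frac{2.3\KeV}{m_\phi}\right)^6.
\end{equation}

\section{Discussion}
\label{sec:discussion}

Apart from the quartic top and the upside-down symmetry, the derivation of Eq.~\eqref{mu} used the form of the potential only through $V_0=48\lambda f_\phi^4/n^2$. Consider any upside-down symmetric potential that is described by Eq.~\eqref{Vexp} from its global maximum to the end of slow roll, with the field settling in the global minimum. Equations~\eqref{mu}, \eqref{mubounds} and \eqref{fbound} then hold with the same function $\mu$, provided that $n$ is replaced by $(48\lambda f_\phi^4/V_0)^{1/2}$.

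It was argued in Ref.~\cite{DTY2} that $m_\phi\sim H$ persists with more cosine terms as long as inflation occurs near the maximum. We now show that this expectation does not become a bound once the top is allowed to be flatter than quartic. With the harmonics $1$, $3$ and $5$, the potential is still upside-down symmetric, and $V'$ can be any homogeneous quintic in $\cos z$ and $\sin z$. We choose
\begin{align}
u&=u_*\cos^5z\;p\!\left(\frac{\tan z}{\zeta}\right),\\
p(y)&=(1+xy)\left[(1+xy)^2+\delta\,y^2\right]\left[1+(s-3x)y+Ry^2\right],
\end{align}
with $x>0$, $\delta\geq0$ and $0\leq s<5/4$. The linear coefficient of $p$ is $s$, and the quadratic one is $A=R+3sx-6x^2+\delta$.

First let $\delta=0$. The argument of Eq.~\eqref{AMGM} now gives $I\geq5/(4s)>1$ when all zeros are real and negative. Hence $I=1$ has a unique solution $R(x)>(s-3x)^2/4$, and $A\to A_0$ as $x\to0$. At large $x$ the trial value $R=3x^2$ gives $I=\mathcal O(1/x)$, so $R(x)<3x^2$ and $A\to-\infty$. By continuity, every $\alpha_s>\alpha_0$ occurs. Equation~\eqref{drop} gives $\zeta^4=16x^3Rf_\phi^2/(15NM_p^2)$, and the observed amplitude is reproduced for
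\begin{equation}
H=\frac{2\pi\sqrt{\PR}}{N^{5/4}}\left(\frac{16x^3R}{15}\right)^{1/4}\frac{f_\phi^{3/2}}{M_p^{1/2}}.
\end{equation}
The pivot scale leaves the horizon at a distance $\zeta f_\phi/x\ll f_\phi$ from the maximum, and $\beta_s$ is still of order $N^{-3}$. The mass, however, is
\begin{equation}
\label{m5}
m_\phi^2=\frac{3H^2}{N}p'(-1/x)=\frac{3H^2}{N}\,\frac{R-sx+4x^2}{x^3}\,\delta,
\end{equation}
which vanishes at $\delta=0$.

A small nonzero mass is obtained as follows. Take a closed interval of $x>0$ at whose ends $A$ lies on opposite sides of the desired value. The coefficient of $\delta$ in Eq.~\eqref{m5} is positive, so for any sufficiently small $m_\phi/H$ we can solve for a small, continuous $\delta(x)$ on this interval. Some $x$ in the interval then still gives the desired $A$. Three cosine terms thus allow an arbitrarily light inflaton at fixed $f_\phi$, $\PR$, $n_s$ and $\alpha_s$. For instance, $f_\phi=2\times10^{10}\GeV$ gives $H$ of order a few GeV and is compatible with a keV mass, at the cost of an additional tuning of $\delta$.

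Our solution also applies to even $n$, for which $m_\phi\simeq\sqrt2\Lambda^2/f_\phi$~\cite{TY}. Equation~\eqref{sAB} then gives
\begin{equation}
\frac{m_\phi}{f_\phi}=12\pi\left[\frac{\PR B}{(n^2-1)N^3}\right]^{1/2}.
\end{equation}
The analytic estimate in Ref.~\cite{TY} corresponds to the pure quartic value $B=1/8$. For $s=1/2$ and $\alpha_s=0$ we have $B=1.15$, and the mass is three times larger.

Lastly we comment on the accuracy of the numbers. Once $N$ is distinguished from $N_*$, the first slow-roll corrections change $s$ and $A$ by about $0.5\%$ and $1.6\%$ at our reference point. The present uncertainty is therefore mainly observational. Our comparison with the measured running is only indicative, since the quoted value assumes $\beta_s=0$ and is correlated with $n_s$. We have not performed a likelihood analysis. The results of Sec.~\ref{sec:solution} provide the full spectrum that such an analysis would need.

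\section{Conclusions}
\label{sec:conclusion}

We have replaced the order-of-magnitude consistency relation of ALP inflation by Eq.~\eqref{mu}, whose coefficient is determined by the spectral index and its running through Eq.~\eqref{closed}. The relation holds from the hilltop to the inflection-point regime, including the region where $m_\phi\gg H$. The mass has a single minimum as a function of the running, which gives the optimal bound \eqref{fbound} on the decay constant. For $n=3$ we have covered all values of the relative phase and height of the two cosine terms. The only exception to the bound is an inflection point low on the potential, and it predicts a definite negative running.

For keV ALP DM, the bound sets a minimum strength for the electron-recoil and X-ray signals at given $q_e$ and $r$. It can be evaded with a third cosine term and further tuning. If an ALP is discovered and its mass and decay constant are determined, a precise measurement of the running will test whether it drove inflation with a two-cosine potential.

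\appendix

\section{Uniqueness of the minimum}
\label{app:unique}

Fix $0\leq s<3/2$ and let $F(x)\equiv\mu^2=RS$. In this appendix a prime denotes $\dd/\dd x$. Since $S'=R'+4x-s$, we have
\begin{align}
\label{F1}
F'&=R'(R+S)+R(4x-s),\\
\label{F2}
F''&=R''(R+S)+4R+2R'S'.
\end{align}
Inserting Eq.~\eqref{derivs} into Eq.~\eqref{F1} gives
\begin{equation}
\label{F1j}
(1+jx)F'=(8x-3s)R+x(2x-s)^2-2jR(R-x^2).
\end{equation}
As $x\to0$, the polynomial $p$ tends to a quadratic, so $J_3$ diverges while $J_2$ stays finite. Hence $F'<0$ for small $x$. At large $x$, the inequalities $R>X^2$ and $S>(X-x)^2$ show that $F\to\infty$. Thus $F$ has a positive minimum at some $x>0$. It remains to show that $F''>0$ at every stationary point, since two strict minima would have a maximum between them.

We first note that $R(x)$ is convex. For each $y\geq0$, both $1+xy$ and $1+(s-x)y+Ry^2$ are affine functions of $(x,R)$. Therefore $-\ln p$ is convex in $(x,R)$, and so are $1/p$ and $I$, on the convex domain where both factors are positive for all $y\geq0$. The set $I\leq1$ is then convex. This set is the region $R\geq R(x)$, so $R''\geq0$.

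At a stationary point, Eq.~\eqref{F1} gives
\begin{equation}
R'=-\frac{R(4x-s)}{R+S},\qquad S'=\frac{S(4x-s)}{R+S}.
\end{equation}
Using $4RS\leq(R+S)^2$ in Eq.~\eqref{F2}, we obtain
\begin{equation}
F''\geq4R-\frac12(4x-s)^2=\frac{x^2}{2}\left[8\rho-(4-t)^2\right],\qquad \rho\equiv\frac R{x^2},\quad t\equiv\frac sx\geq0.
\end{equation}
It suffices to show that the bracket is positive.

Suppose instead that $8\rho\leq(4-t)^2$. Since $R>X^2$, we also have $8\rho>2(t-1)^2$. Together these give $t^2+4t-14<0$, and so $t<8/3$. Setting Eq.~\eqref{F1j} to zero, we find
\begin{equation}
\label{stat}
2jx\,\rho(\rho-1)=(8-3t)\rho+(2-t)^2>0,
\end{equation}
which shows that $\rho>1$. Because $t^2\leq5t$, our supposition also gives $8(\rho-1)\leq8-8t+t^2\leq8-3t$. Equation~\eqref{stat} then implies
\begin{equation}
\label{jlow}
jx\geq\frac{8-3t}{2(\rho-1)}\geq4.
\end{equation}

On the other hand, in terms of $Y=xy$,
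\begin{equation}
p=1+tY+(\rho+t-1)Y^2+\rho Y^3.
\end{equation}
For $\rho>1$ and $0\leq t<3$, a comparison of coefficients gives $\rho Y^3\leq p\leq\rho(1+Y)^3$. We use the upper bound for $Y<4$ and the lower bound for $Y>4$:
\begin{equation}
\rho^2\int_0^\infty\frac{(4-Y)Y^2}{p^2}\,\dd Y\geq\int_0^4\frac{(4-Y)Y^2}{(1+Y)^6}\,\dd Y-\int_4^\infty\frac{Y-4}{Y^4}\,\dd Y>\frac1{12}-\frac1{96}>0.
\end{equation}
Here the first integral on the right exceeds its extension to $Y=\infty$, which equals $4/30-1/20=1/12$. The left-hand side is $\rho^2x^3J_2(4-jx)$, so $jx<4$. This contradicts Eq.~\eqref{jlow} and completes the proof.

\section{Corrections to slow roll and the e-folding number}
\label{app:efold}

Here we derive Eq.~\eqref{NN} as an expansion at large $N$, with $s$, $A$ and $B>0$ fixed. For constant $H$, the velocity $v\equiv\dot\phi/H$ obeys the exact equation
\begin{equation}
\label{KG}
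\frac13vv'+v=u,
\end{equation}
whose slow-roll solution is $v=u(1-u'/3+\cdots)$.

The next-order spectrum of Stewart and Lyth~\cite{SL}, for negligible $\dot H$, is
\begin{equation}
\sqrt{\PR}=\frac{H}{2\pi v}\left(1+C\frac{\ddot\phi}{H\dot\phi}\right)\simeq\frac{H}{2\pi u}\left[1+\left(C+\frac13\right)u'\right],
\end{equation}
evaluated at $k=aH$, with $C=2-\ln2-\gamma_E\simeq0.730$. Since $\ln u$ grows by $u'$ per e-fold, this equals $H/2\pi u$ evaluated $C+1/3$ e-folds earlier. We take $\phi_*$ to be this earlier point, so that the amplitude in Eq.~\eqref{obs} has no first-order correction. With $\dd/\dd\ln k=v\,\dd/\dd\phi$ we then have
\begin{equation}
1-n_s\simeq2u'\left(1-\frac{u'}3\right),\qquad \alpha_s\simeq-2uu''(1-u').
\end{equation}
The relative corrections are $s/3N$ and $s/N$, as quoted in Sec.~\ref{sec:discussion}.

Next we count the e-folds from $\phi_*$ to the end of inflation. The Hubble parameter changes only after the field has moved a distance of order $f_\phi$, when a negligible fraction of an e-fold remains. We may therefore integrate Eq.~\eqref{KG} to infinity. Dividing it by $uv$ and integrating by parts, we obtain
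\begin{equation}
\label{T}
N_*+C+\frac13=\int_{\phi_*}^\infty\frac{\dd\phi}{v}=N-\frac{w_*}{3}+\frac13\int_{\phi_*}^\infty w\,\dd\ln u,\qquad w\equiv\frac vu.
\end{equation}

As long as $g\equiv u'$ is small, $w\simeq1$. By the time $g$ is appreciable, $y$ is large, and we have $g\simeq3By^2/N$ and
\begin{equation}
\label{ug}
\frac u{u_*}\simeq By^3\simeq\frac1{\sqrt B}\left(\frac{gN}3\right)^{3/2}.
\end{equation}
In this regime $uu''=2g^2/3$, and Eq.~\eqref{KG} becomes
\begin{equation}
\label{weq}
\frac23g^2w\frac{\dd w}{\dd g}=3(1-w)-gw^2.
\end{equation}
Let $w_c(g)$ be the positive root of $1-w=cgw^2$. For $w=w_c$, the right-hand side of Eq.~\eqref{weq} minus the left-hand side equals
\begin{equation}
gw_c^2\left[3c-1+\frac23\,\frac{1-w_c}{2-w_c}\right].
\end{equation}
This is positive for $c=1/3$ and negative for $c=2/9$. A solution therefore cannot leave the band $w_{1/3}\leq w\leq w_{2/9}$ as $g$ grows. The slow-roll solution $w=1-g/3+8g^2/27+\cdots$ starts inside the band, since $w_c=1-cg+2c^2g^2+\cdots$.

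For small $g_1$,
\begin{equation}
\int_{g_1}^\infty w_c\,\dd\ln g=w_c(g_1)-\ln\left[1-w_c(g_1)\right]\simeq\ln\frac{e}{c\,g_1}.
\end{equation}
The last integral in Eq.~\eqref{T} is thus $\ln(u/u_*)$ evaluated at $g=e/c$, for some $c$ between $2/9$ and $1/3$. Using Eq.~\eqref{ug}, we arrive at
\begin{equation}
N_*=N+\frac12\ln N-\frac16\ln B-c_0,\qquad c_0=C+\frac16+\frac12\ln3c,
\end{equation}
up to terms that vanish at large $N$. The range of $c$ gives $0.69\leq c_0\leq0.90$.

\end{document}
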